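\documentclass[12pt, a4paper]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm, bottom=2cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\def\zz{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\ep{\varepsilon}

\begin{document}

\title{Optimal Multichannel Conflict-Avoiding Codes of Weight Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For conflict-avoiding codes of weight $3$ on more than one channel, the optimal size has been known only for special families of parameters. We determine it for all but finitely many pairs $(m,n)$, where $m\geq2$ is the number of channels and $n\geq2$ is the length. The answer is expressed by the number of odd cycles of multiplication by $2$, and no condition on cyclotomic numbers is needed. For two channels we construct an optimal code of every odd length. The same proof gives the optimal size of two-dimensional $(m\times n,3,2,1)$ optical orthogonal codes.
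\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Conflict-avoiding codes let unsynchronized users share collision channels without feedback. Suppose that there are $m$ channels, indexed by $[m]=\{1,\ldots,m\}$, and that time slots are read in $\zz_n=\zz/n\zz$. A {\it codeword} of weight $3$ is a $3$-subset ${\bf x}$ of $[m]\times\zz_n$. Two points $(i,s)$ and $(i,t)$ of ${\bf x}$ give the {\it pure difference} $\pm(s-t)$ in the channel $i$. Two points $(i,s)$ and $(j,t)$ with $i<j$ give the {\it mixed difference} $s-t$ on the pair $\{i,j\}$. Differences in different channels, or on different pairs, are regarded as distinct. Write $\Delta({\bf x})$ for the set of differences of ${\bf x}$. A {\it conflict-avoiding code} (CAC) of length $n$ on $m$ channels is a family of codewords whose sets $\Delta({\bf x})$ are pairwise disjoint. We denote the largest size of such a code by $M(m,n)$ and call a code of this size {\it optimal}.

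For one channel, the even lengths were settled in \cite{LevTon, JMJTT, MisFuUru, FuLinMis}. Odd lengths are governed by multiplication by $2$. For odd $r$, this map permutes the classes $\pm d$ of nonzero elements of $\zz_r$, and we let $\OO(r)$ be the number of its cycles of odd length. Codewords of the form $\{0,d,2d\}$ leave a class unused in every odd cycle of length at least $3$. Fu, Lo and Shum \cite{FuLoShu} conjectured that at prime lengths these classes can be used up three at a time. Hsia, Li and Sun \cite{HsiLiSun} related this problem to cyclotomic numbers and solved it when $\OO(p)$ is an odd prime. See also \cite{MaZhaShe, HsiLiSun2}.

The multichannel problem was posed by Lo, Shum, Wong and Zhang \cite{LSWZ}, who gave upper bounds and some optimal families. It has been pursued in \cite{WXLSZ}. It had also been studied in optical communication. A two-dimensional $(m\times n,3,2,1)$ {\it optical orthogonal code} (OOC) is a CAC which has no codeword of the form $\{t,t+\frac n3,t+\frac{2n}3\}$ inside a channel, so the two notions agree when $3\nmid n$. Wang, Chang and Feng \cite{WanChaFen} found the optimal size of these OOCs for $n\equiv2\pmod4$ and $m\equiv0,1,3,6,9,10\pmod{12}$. Feng, Wang and Wang \cite{FenWanWan} found it for $4\mid n$ and $m\leq2$, and for certain families with $4\mid n$ and $3\mid m$. As far as we know, no formula for general $m$ and $n$ has been proved for either kind of code.

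A small case shows what additional channels can do. Take $m=3$ and $n=7$, so that $\OO(7)=1$. Put $\{0,2,4\}$ in the channels $1$ and $2$, and $\{0,3,6\}$ in the channel $3$. The unused pure differences are $\pm1$, $\pm1$ and $\pm2$, respectively. They are taken up by
$$\{(1,0),(1,1),(2,0)\},\quad \{(2,0),(2,1),(3,0)\},\quad \{(1,2),(3,0),(3,2)\}.$$
The five codewords $\{(1,2y),(2,y),(3,0)\}$ with $2\leq y\leq6$ use all the remaining differences. This code has $11$ codewords and is optimal. We will show that, apart from finitely many cases, only divisibility can prevent such a complete use of the differences.

To state the results, write $n=2^ar$ with $r$ odd, and put $h=\lfloor n/2\rfloor$. Let $\ep=1$ if $3\mid n$ and $\ep=0$ otherwise. Define
$$\sigma_0=\frac{r-1-2\OO(r)}4+2\ep,\qquad
\sigma=\begin{cases}\sigma_0&\text{if $a=0$},\\ (n+r-3)/6+\ep&\text{if $a$ is odd},\\ (n-r+3)/6+\sigma_0&\text{if $a\geq2$ is even}.\end{cases}$$
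Let $\kappa=m/2$ if $m$ is even and $n$ is odd, and $\kappa=0$ otherwise. Put
$$T=\binom m2n+m(h+\sigma)-\kappa,\qquad \pi=\binom{m+1}2h+m\ep.$$
We call $n$ {\it rigid} if $a=1$, or if $a=2$ and $\OO(r)=\ep$. The pair $(m,n)$ is {\it exceptional} if $n$ is rigid and one of the following holds:
\begin{enumerate}
\item[(a)] $T\equiv0\pmod3$ and $\pi$ is odd;
\item[(b)] $T\equiv1\pmod3$, $\pi$ is even and $n\mid12$.
\end{enumerate}

\begin{thmA}
\label{thmA}
For all but finitely many pairs $(m,n)$ with $m\geq3$ and $n\geq2$,
$$M(m,n)=\begin{cases}\lfloor T/3\rfloor-1&\text{if $(m,n)$ is exceptional},\\ \lfloor T/3\rfloor&\text{otherwise}.\end{cases}$$
\end{thmA}

With two channels, even the number $\OO(r)$ drops out.

\begin{thmA}
\label{thmB}
For every odd $n$ and every sufficiently large even $n$,
$$M(2,n)=h+\lfloor h/2\rfloor+\ep.$$
\end{thmA}

Both theorems also hold for $(m\times n,3,2,1)$ OOCs if one puts $\ep=0$ for every $n$. We prove the two versions together.

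Section~\ref{sec2} treats the codewords with fewer than three differences. In Section~\ref{sec3} we prove the upper bounds and reduce Theorem~\ref{thmA} to a decomposition problem. That problem is solved for large $n$, uniformly in $m$, in Section~\ref{sec4}, where the main tool is a theorem of M\"uyesser and Pokrovskiy. It is solved for fixed $n$ and large $m$ in Section~\ref{sec5}. Section~\ref{sec6} contains the proof of Theorem~\ref{thmB}. We close with what the method leaves open.

\section{Preliminaries}
\label{sec2}

There are $N=\binom m2n+mh$ differences in all. When $n$ is even, each of them is either odd or even. A codeword has {\it type} $k$ if it meets exactly $k$ channels. The difference sets of type $2$ are the sets consisting of two mixed differences $y,y+d$ on a pair and the pure difference $\pm d$ in either channel of that pair. The difference sets of type $3$ on channels $i<j<k$ are the triples of mixed differences with $x_{ij}+x_{jk}=x_{ik}$.

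We call ${\bf x}$ {\it short} if $|\Delta({\bf x})|<3$, and we call $3-|\Delta({\bf x})|$ its {\it gain}. A short codeword is a translate of some $\{0,d,2d\}$ inside one channel. Its gain is $2$ if $3d=0$ and $1$ otherwise. Thus gain $2$ is available exactly when $\ep=1$. A {\it core} is a family of short codewords in one channel with disjoint difference sets, and its gain is the sum of their gains. Cores are matchings in the doubling graph used in \cite{Mom, FuLoShu}. The next lemma is of a standard kind, and we prove it because we need the structure of the extremal cores.

\begin{lem}
\label{lem2.1}
The largest gain of a core is $\sigma$, and $\sigma\geq n/6-1$. A core of gain $\sigma$ has $\ep$ codewords of gain $2$ and leaves $h-2\sigma+3\ep\leq n/6+5$ pure differences unused.
\end{lem}

\begin{proof}
For $0\leq i\leq a$, let $V_i$ be the set of classes $\pm d\neq0$ whose additive order is $2^i$ times an odd number. Then
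$$|V_0|=\frac{r-1}2,\qquad |V_1|=\frac{r+1}2,\qquad |V_i|=2^{i-2}r\quad(i\geq2).$$
Doubling permutes $V_0$, and every class of $V_{i-1}$ is the double of a class of $V_i$. A cycle of length $l\geq2$ in $V_0$ supports gain $\lfloor l/2\rfloor\geq l/3$. The only possible cycle of length $1$ is $\pm n/3$, which supports gain $2\ep$. So the largest gain inside $V_0$ is $\sigma_0$, and $\sigma_0\geq(r-3)/6$.

Let $a$ be even. Every short codeword whose differences are not inside $V_0$ uses a class of $V_1\cup V_3\cup\cdots\cup V_{a-1}$. Hence the gain is at most $\sigma_0+|V_1|+|V_3|+\cdots+|V_{a-1}|=\sigma$. We attain this value by matching each class of $V_1,V_3,\ldots,V_{a-1}$ with a half of it in the next set $V_i$.

Let $a$ be odd. Every short codeword uses a class of $V_0\cup V_2\cup\cdots\cup V_{a-1}$, so the gain is at most $|V_0|+|V_2|+\cdots+|V_{a-1}|+\ep=\sigma$. We attain this value in the same way, except that $\pm n/3$ is given to a codeword of gain $2$ if $\ep=1$.

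In both cases equality requires $\ep$ codewords of gain $2$. The other statements follow.
\end{proof}

Cores of gain $\sigma$ will be called {\it optimal}, and those built in the proof will be called {\it standard}. For even $n$, the odd classes are those of $V_a$. We let $\omega(K)$ be the number of odd classes that a core $K$ does not use.

\begin{lem}
\label{lem2.2}
Let $n$ be even.
\begin{enumerate}
\item[(i)] If $n$ is rigid and $K$ is optimal, then $K$ uses every even class and $\omega(K)\equiv h+\ep\pmod2$.
\item[(ii)] If $n$ is rigid, $n\mid12$ and $K$ has gain $\sigma-1$, then $\omega(K)\not\equiv h+\ep\pmod2$.
\item[(iii)] If $n$ is not rigid and $n\neq16$, then $\omega$ takes both parities on optimal cores.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), consider the equality case in the proof above. If $a=1$, then $K$ uses all of $V_0$. If $a=2$, then $K$ uses all of $V_1$ and has gain $\sigma_0$ inside $V_0$, so it uses all of $V_0$ because $\OO(r)=\ep$. Hence $\omega(K)=h-2\sigma+3\ep$.

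For (ii), there is no such core if $n=2$. If $n=4$, or $n=6$ and $\ep=0$, then $K$ is empty. If $n=6$ and $\ep=1$, then $K$ uses exactly $\pm1,\pm2$. If $n=12$, then $\ep=1$ and $K$ consists of a codeword of gain $2$ and one codeword with an odd difference. The values of $\omega(K)$ in these four cases are $1,2,1,2$, and those of $h+\ep$ are $2,3,4,7$.

For (iii), note that $a\geq2$ and a standard core misses a class of $V_{a-2}$. Indeed, $\OO(r)>\ep$ if $a=2$, and $|V_{a-2}|>|V_{a-3}|$ if $a\geq3$ and $n\neq16$. Write this class as $\pm2d$ with $\pm d\in V_{a-1}$. Replacing the codeword that uses $\pm d$ by $\{0,d,2d\}$ keeps the gain and frees one odd class.
\end{proof}

\section{Upper Bounds and Admissible Sets}
\label{sec3}

A set $U$ of differences is {\it balanced} if
\begin{enumerate}
\item[(B1)] each channel is incident with an even number of mixed differences of $U$;
\item[(B2)] $3$ divides $|U|$;
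\item[(B3)] for even $n$, the number of odd differences in $U$ is even.
\end{enumerate}
If ${\bf x}$ is not short, then $\Delta({\bf x})$ is balanced.

The short codewords of a code $\mathcal C$ form a core in each channel. Let $m\sigma-\gamma$ be their total gain, and let $\lambda$ be the number of differences not used by $\mathcal C$. Counting differences gives
\begin{equation}
\label{eq1}
3|\mathcal C|=N-\lambda+m\sigma-\gamma=T-\delta,\qquad\text{where }\delta=\lambda+\gamma-\kappa.
\end{equation}
Counts of this kind also underlie the bounds in \cite{WanChaFen, FenWanWan, LSWZ}.

\begin{prop}
\label{prop3.1}
The values in Theorems~\ref{thmA} and~\ref{thmB} are upper bounds for all $n\geq2$, and for all $m\geq3$ and $m=2$, respectively.
\end{prop}

\begin{proof}
If $m$ is even and $n$ is odd, then each channel is incident with an odd number $(m-1)n$ of mixed differences. By (B1) one of them is unused, so $\lambda\geq m/2$. Thus $\delta\geq0$ in all cases, and $|\mathcal C|\leq\lfloor T/3\rfloor$.

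Let $n$ be rigid. By Lemma~\ref{lem2.2}(i), the number of odd differences outside $m$ optimal cores is congruent modulo $2$ to $\binom m2h+m(h+\ep)=\pi$. So $\delta=0$ forces $\pi$ to be even by (B3). Now let $n\mid12$ and $\delta=1$. If $\lambda=1$, the unused difference is pure by (B1), and it is odd by Lemma~\ref{lem2.2}(i). If $\gamma=1$, then Lemma~\ref{lem2.2}(ii) applies to one core. In either case (B3) forces $\pi$ to be odd. Since $\delta\equiv T\pmod3$, we get $\delta\geq3$ for exceptional pairs.

Finally let $m=2$, and suppose that $\mathcal C$ has $u$ codewords of type $2$ and $v$ of type $1$. Counting mixed and pure differences gives $u\leq h$ and $u+2v\leq2h+2\ep$. Hence $2|\mathcal C|\leq3h+2\ep$.
\end{proof}

We say that $U$ is {\it decomposable} if it is a disjoint union of difference sets of type $2$ or $3$. Let $\Lambda$ denote the set of mixed differences not in $U$. A balanced set $U$ is {\it admissible} if
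\begin{enumerate}
\item[(A1)] each channel has at most $n/5+10$ pure differences in $U$ and is incident with at most three members of $\Lambda$;
\item[(A2)] for $m\leq4$, the members of $\Lambda$ lie on distinct pairs, and these pairs form the empty graph, a triangle or a perfect matching;
\item[(A3)] for $m=3$, all channels have the same number of pure differences in $U$, and this number is positive unless $n$ is odd and $\Lambda=\varnothing$.
\end{enumerate}

\begin{lem}
\label{lem3.2}
Let $m\geq3$ and $n\geq2$, and suppose that $n>12$ or $m\geq8$. If every admissible set is decomposable, then $M(m,n)$ has the value in Theorem~\ref{thmA}.
\end{lem}

\begin{proof}
We choose a core in each channel, discard $\lambda$ further differences, and let $U$ be the rest. Let $j\in\{0,1,2\}$ be the residue of $T$ modulo $3$. By \eqref{eq1}, it suffices to make $U$ admissible with $\delta=j$, or with $\delta=j+3$ for an exceptional pair. Condition (B2) then holds automatically, since $|U|\equiv T-\delta\pmod3$. We start from standard cores.

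Let $n$ be odd. If $m$ is even, discard one mixed difference on each pair of a perfect matching. If $n\geq5$, delete a codeword of gain $1$ from $j$ of the cores. If $n=3$ and $\ep=0$, discard $j$ pure differences. If $n=3$ and $\ep=1$, then $T\equiv-\kappa\pmod3$, so $j\neq0$ only for even $m$. In that case replace $2j$ edges of the matching by $j$ stars $K_{1,3}$ on the same channels.

Let $n\neq16$ be even and not rigid. Delete a codeword of gain $1$ from $j$ of the cores. By Lemma~\ref{lem2.2}(iii), we can choose an optimal core in a further channel so that (B3) holds.

Let $n$ be rigid or $n=16$. The number of odd differences outside the standard cores has the parity of $\pi$. There are two moves, each of which takes place in one channel and raises $\delta$ by $1$.
\begin{itemize}
\item The {\it odd move} changes the parity. For $a=1$ we discard $\pm n/2$. For $a\geq2$ we delete a short codeword with an odd difference.
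\item The {\it even move} keeps the parity and is available if $n\nmid12$. For $a=1$ we replace the two codewords using $\pm2$ and $\pm4$ by $\{0,2,4\}$. For $a\geq2$ we delete a codeword of gain $1$ whose differences are even.
\end{itemize}
If $(m,n)$ is exceptional, make $j$ odd moves and discard three mixed differences on a triangle, with parities chosen so that (B3) holds. Otherwise, make $j$ moves in different channels, with the number of odd moves congruent to $\pi$ modulo $2$. This is possible unless $j=2$, $\pi$ is odd and $n\mid12$. In that case discard the mixed differences $0$ and $1$ on one pair instead.

In every case $U$ is balanced, (A1) follows from Lemma~\ref{lem2.1}, and (A2) is clear. If $m=3$, then $j=0$ and all cores are optimal. An optimal core misses some class when $n>4$ is even, so (A3) holds.
\end{proof}

For a graph $G$ on the channels, let $G[n]$ be the set of all mixed differences on the edges of $G$. We will use the following known small designs (see \cite{GalJiaLin}).

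\begin{lem}
\label{lem3.3}
Let $q=3$ if $n$ is odd and $q=4$ if $n$ is even. Then $K_q[n]$ is decomposable. The decomposition can be chosen to contain any given difference set of type $3$ in $K_q[n]$.
\end{lem}

\begin{proof}
We list the time slot used in each channel, with $*$ for an unused channel. For odd $n$ take $(2y,y,0)$ for $y\in\zz_n$. For even $n$, let $0\leq y<h$ and $z=h-1-y$, and take
$$(y,z,0,*),\quad(y,z+1,*,0),\quad(h,*,-y,-z),\quad(*,h,-y,-z-1).$$
On each of the pairs $\{1,2\}$ and $\{3,4\}$ the two families give the two parity classes. On the other pairs they give complementary intervals. For the last claim, shift the time slots of each channel by a suitable constant.
\end{proof}

\section{Codes of Large Lengths}
\label{sec4}

A subset is {\it $\rho$-random} if it contains each element independently with probability $\rho$. An event holds {\it with high probability} if its probability tends to $1$ as $n\to\infty$. All concentration statements below follow from the bounded differences inequality and a union bound. We use the following special cases of two published results.

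\begin{thm}[{\cite[Theorem~1.1]{MuyPok}}]
\label{thm4.1}
Fix $\eta>0$ and let $\eta\leq\rho\leq1$. Let $R_1,R_2,R_3$ be independent $\rho$-random subsets of $\zz_n$. With high probability the following holds. If $X_1,X_2,X_3\subseteq\zz_n$ have the same size, $|X_i\triangle R_i|\leq n^{0.95}$ for each $i$, and $\sum X_1+\sum X_2=\sum X_3$, then there is a bijection $\phi\colon X_1\to X_2$ with $\{x+\phi(x)\mid x\in X_1\}=X_3$.
\end{thm}

\begin{thm}[\cite{MolRee}]
\label{thm4.2}
Let $\Delta$ be sufficiently large. If a $3$-uniform hypergraph has maximum degree at most $\Delta$ and any two vertices lie in at most one edge, then its edges can be partitioned into at most $\Delta+\Delta^{3/4}$ matchings.
\end{thm}

To {\it place} a residue $d\neq0$ means to choose a pair $\{y,y+d\}$ disjoint from the pairs already chosen.

\begin{lem}
\label{lem4.3}
Let $0\leq\theta\leq1/2$, and let $D$ be a set of $\theta n+O(n^{0.6})$ nonzero residues. Put each element of $\zz_n$ independently in $P$, in $Q$ or in neither, with probabilities $\theta$, $\theta$ and $1-2\theta$. With high probability, all but $O(n^{0.9})$ members of $D$ can be placed inside $P\cup Q$ so as to cover all but $O(n^{0.9})$ elements of $P\cup Q$.
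\end{lem}

\begin{proof}
With high probability $P$ and $Q$ have size $\theta n+O(n^{0.6})$, so we may assume $\theta\geq n^{-0.1}$. Consider the hypergraph with parts $P,Q,D$ and edges $(y,y+d,d)$. Two vertices lie in at most one edge. With high probability all degrees are $\theta^2n+O(n^{0.6})$, where $\theta^2n\geq n^{0.8}$. The largest matching given by Theorem~\ref{thm4.2} then has $(1-O(n^{-0.2}))|D|$ edges.
\end{proof}

We first treat a bounded number of channels.

\begin{lem}
\label{lem4.4}
Fix $b\geq3$ and $\eta,C>0$, and let $n$ be sufficiently large. For each pair $e\subseteq[b]$, let $S_e$ be a set of at least $n-C$ mixed differences on $e$, and let $D_e$ be a set of pure differences in the two channels of $e$. Suppose that the sets $D_e$ are pairwise disjoint and that
\begin{enumerate}
\item[(i)] there are integers $t_\tau\geq\eta n$, indexed by the triples $\tau\subseteq[b]$, such that $\sum_{\tau\supset e}t_\tau=|S_e|-2|D_e|$ for all $e$;
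\item[(ii)] the union $U$ of all $S_e$ and $D_e$ satisfies \textup{(B3)};
\item[(iii)] $b\geq4$, or every $D_e$ is nonempty.
\end{enumerate}
Then $U$ is decomposable.
\end{lem}

\begin{proof}
Represent the members of $D_e$ in one channel by residues in $(0,n/2]$ and those in the other by residues in $[n/2,n)$. Only $n/2$ can occur twice. Independently for each $e$ and each residue, put the residue in at most one of the sets $R_{e,\tau}$ $(\tau\supset e)$, $P_e$, $Q_e$, with probabilities $t_\tau/n$, $|D_e|/n$, $|D_e|/n$. For a fixed $\tau$, the three sets $R_{e,\tau}$ are independent.

We fix an outcome for which all these sets have their expected sizes up to $O(n^{0.6})$, and for which Theorem~\ref{thm4.1} holds for every $\tau$ and Lemma~\ref{lem4.3} holds for every $e$. We may also require that
\begin{equation}
\label{eq2}
|\{y\in R_{e,\tau}\mid y+c\in R_{e,\tau'}\}|\geq\eta^2n/2\qquad\text{for all }c\neq0\text{ and }\tau,\tau'\supset e.
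\end{equation}
If $b=3$, we choose $d_e\in D_e$ in advance and make one more requirement: for every $c$, at least $\eta^6n^2/2$ triples $(y_{12},y_{23},y_{13})$ satisfy
\begin{equation}
\label{eq3}
y_{12}+y_{23}-y_{13}=c\qquad\text{and}\qquad y_e,\ y_e+d_e\in R_{e,123}\text{ for all }e.
\end{equation}

Place most of $D_e$ by Lemma~\ref{lem4.3}, dropping the at most $C$ pairs that are not inside $S_e$. By \eqref{eq2}, the other $O(n^{0.9})$ members of $D_e$ can be placed greedily inside $S_e$. These pairs give codewords of type $2$ which use all pure differences of $U$. By (i), the rest of $S_e$ can be split into sets $X_{e,\tau}$ with
$$|X_{e,\tau}|=t_\tau\qquad\text{and}\qquad|X_{e,\tau}\triangle R_{e,\tau}|=O(n^{0.9}).$$
For $\tau=\{i<j<k\}$ put $s_\tau=\sum X_{ij,\tau}+\sum X_{jk,\tau}-\sum X_{ik,\tau}$. If we can make every $s_\tau$ vanish by changing a bounded number of elements, then Theorem~\ref{thm4.1} finishes the proof.

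Let $\tau\neq\tau'$ contain $e$, and let $c\neq0$. By \eqref{eq2} we can exchange some $y\in X_{e,\tau}$ with $y+c\in X_{e,\tau'}$. This adds $c$ to $\sum X_{e,\tau}$ and subtracts $c$ from $\sum X_{e,\tau'}$. Any two triples are joined by a chain in which consecutive triples share a pair. So we can arrange that $s_\tau=0$ for all $\tau\neq123$. Then $s_{123}=-2c$ for some $c\in\zz_n$, where for even $n$ we use (ii).

Suppose $b\geq4$. Exchanges on the pairs $12$, $14$ and $13$ add, respectively,
$$(c,-c,0),\qquad(0,c,-c),\qquad(c,0,c)$$
to $(s_{123},s_{124},s_{134})$. After these, every $s_\tau$ vanishes.

Suppose $b=3$. Remove the three pairs at which the $d_e$ were placed. By \eqref{eq3} we can place them again so that $y_{12}+y_{23}-y_{13}$ decreases by $c$, since only $O(n^{1.9})$ of the triples in \eqref{eq3} are unavailable. This adds $2c$ to $s_{123}$.
\end{proof}

The point of the next proposition is that $n_0$ does not depend on $m$.

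\begin{prop}
\label{prop4.5}
There is an absolute constant $n_0$ such that every admissible set is decomposable whenever $n\geq n_0$ and $m\geq3$.
\end{prop}

\begin{proof}
Let $S_e$ be the set of mixed differences of $U$ on $e$. We will distribute the pure differences of $U$ among sets $D_e$, and we write $r_e=|S_e|-2|D_e|$. For any distribution, (B1) and (B2) give
\begin{equation}
\label{eq4}
\sum_{e\ni i}r_e\equiv0\pmod2\ \text{ for all }i,\qquad\sum_er_e\equiv0\pmod3.
\end{equation}

Case 1: $m=3$. If $U$ has no pure difference, use Lemma~\ref{lem3.3}. Otherwise give those of the channel $i$ to the pair $\{i,i+1\}$, read modulo $3$. The three numbers $r_e$ are equal, and Lemma~\ref{lem4.4} applies.

Case 2: $m=4$. Let $\Pi_1,\Pi_2,\Pi_3$ be the perfect matchings of $K_4$, numbered so that $\Lambda$ lies on $\Pi_3$ if $|\Lambda|=2$. List the pure differences channel by channel and deal them cyclically to $\Pi_1,\Pi_2,\Pi_3$. Each goes to the pair of that matching which contains its channel. Their number is congruent to $|\Lambda|$ modulo $3$, so $t=\sum_{e\in\Pi_i}r_e$ does not depend on $i$. Also $r_e\geq11n/15-O(1)$. For $\{i,j,k,l\}=[4]$ put
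$$t_{ijk}=t-\frac12\sum_{e\ni l}r_e=\frac12(r_{ij}+r_{ik}-r_{il}).$$
These are integers by \eqref{eq4}, they exceed $n/5$, and $t_{ijk}+t_{ijl}=r_{ij}$. So Lemma~\ref{lem4.4} applies.

Case 3: $m\geq5$. Spread the pure differences of the channel $i$ evenly over the four pairs $\{i,i\pm1\}$, $\{i,i\pm2\}$, read modulo $m$. Then $r_e\geq0.8n-O(1)$. We first remove some difference sets of type $3$, using $O(1)$ differences on each pair, so that afterwards
\begin{equation}
\label{eq5}
6\mid r_e\quad\text{and}\quad S_e\cup D_e\text{ satisfies (B3)}\qquad\text{for every }e.
\end{equation}

Let $\mathcal T$ consist of the triples $\{i,\lfloor(i+j)/2\rfloor,j\}$ with $j-i\geq2$, together with all triples that lie within five consecutive channels. Each pair lies in $O(1)$ members of $\mathcal T$. Identify a triple with the sum of its three pairs, and consider the vector $\sum r_ee$. Taking the pairs $\{i,j\}$ in decreasing order of $j-i$, we can subtract multiples of the midpoint triples until the vector is supported on the path $1,2,\ldots,m$. The congruences \eqref{eq4} are preserved. Modulo $2$ the resulting vector is zero, because it has even degrees and lies on a path. Modulo $3$, any star of three edges within five consecutive channels is in the span of $\mathcal T$, since
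$$ijk+ijl+ikl-jkl=2(ij+ik+il).$$
By subtracting two such stars with the same center, we obtain the difference of any two consecutive edges of the path. These differences span the vectors on the path whose sum is zero. Hence there are integers $1\leq c_\tau\leq6$ $(\tau\in\mathcal T)$ with $\sum_{\tau\supset e}c_\tau\equiv r_e\pmod6$ for all $e$.

We remove $c_\tau$ difference sets on each $\tau\in\mathcal T$, chosen greedily. For even $n$ we are free to make any two differences of such a set odd, or none. Any two pairs are linked by a chain of triples of $\mathcal T$, and $U$ satisfies (B3). So the parities can be chosen to give \eqref{eq5}.

By Wilson's theorem \cite{Wil}, for all large $m$ the edges of $K_m$ can be partitioned into complete graphs of orders $5$, $6$ and $8$. For the other $m$ we use $K_m$ itself. It is therefore enough to treat a set $B$ of $b$ channels, where $b\geq5$ is bounded by an absolute constant.

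For $e\subset B$, write $r_e$ as a sum of multiples $r_{e,F}$ of $6$ that differ by at most $6$, one for each $5$-set $F$ with $e\subset F\subseteq B$. For a triple $\tau\subset F$ put
$$t_{\tau,F}=\frac13\sum_{\substack{e\subset F\\|e\cap\tau|\neq1}}r_{e,F}-\frac16\sum_{\substack{e\subset F\\|e\cap\tau|=1}}r_{e,F}.$$
These numbers are integers, and comparing coefficients shows that $\sum_{e\subset\tau\subset F}t_{\tau,F}=r_{e,F}$. The two sums have four and six terms, and $0.78n\leq r_e\leq n$. Hence $t_{\tau,F}\geq0.04n/\binom{b-2}3-O(1)$. Now Lemma~\ref{lem4.4} applies with $t_\tau=\sum_{F\supset\tau}t_{\tau,F}$.
\end{proof}

\section{Codes with Many Channels}
\label{sec5}

In this section $n\geq2$ is fixed, implied constants may depend on $n$, and $q$ is as in Lemma~\ref{lem3.3}. A graph is {\it $K_q$-divisible} if $q-1$ divides all its degrees and $\binom q2$ divides its number of edges.

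\begin{thm}[\cite{BKLO}]
\label{thm5.1}
There is $c>0$ such that, for large $m$, the edges of every $K_q$-divisible graph on $m$ vertices with minimum degree at least $(1-c)m$ can be partitioned into copies of $K_q$.
\end{thm}

It is convenient to work with extra channels and to identify them with true channels afterwards.

\begin{lem}
\label{lem5.2}
Fix $C$ and let $m$ be large. Let $G$ be a graph on $[m]$. Let $F$ be a graph on $[m]$ and at most $Cm$ extra vertices, with no edge inside $[m]$. Suppose that $G$ and $F$ have maximum degree at most $C$. Then the extra vertices can be mapped into $[m]$ so that the edges of $F$ become distinct edges of $K_m-G$, and these edges form a graph of bounded degree.
\end{lem}

\begin{proof}
Map the extra vertices one at a time. When mapping $w$, avoid the channels that have already received $2C$ or more extra vertices, of which there are at most $m/2$. Also avoid the images of the vertices within distance $2$ of $w$ in $F$. Finally, avoid the channels joined to the image of a neighbor of $w$ by an edge of $G$ or by an edge already mapped. The last two rules exclude only a bounded number of channels.
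\end{proof}

We regard a mixed difference $x$ on $\{i<j\}$ as an edge whose label is $x$ from $i$ to $j$ and $-x$ from $j$ to $i$. The difference sets of type $3$ are then the triangles with label sum zero, which we call {\it zero triangles}. The next lemma is a labeled version of the absorbers in \cite{BKLO}.

\begin{lem}
\label{lem5.3}
Let $\Gamma$ be a balanced set of mixed differences on $[m]$ with bounded degree. Using $O(m)$ extra vertices, one can find a family $\mathcal N$ of zero triangles such that
\begin{enumerate}
\item[(i)] no two triangles of $\mathcal N$ share a pair of vertices, none has two vertices in $[m]$, and every vertex lies in $O(1)$ of them;
\item[(ii)] the edges of $\Gamma$ and $\mathcal N$ together can be partitioned into zero triangles.
\end{enumerate}
\end{lem}

\begin{proof}
We keep a set of uncovered edges, which is $\Gamma$ at first. A triangle put into $\mathcal N$ adds its edges to this set, and any zero triangle may be removed from the set. We use two operations.

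{\it Copying.} Let $v_0v_1\cdots v_{l-1}$ be a closed trail of uncovered edges, where $l\geq3$ and $v_iv_{i+1}$ has label $x_i$. Take new vertices $w_i$ for $i\in\zz_l$. Put the triangles $w_{i-1}v_iw_i$ into $\mathcal N$, giving $w_{i-1}v_i$ the label $0$ and both $v_iw_i$ and $w_{i-1}w_i$ the label $x_i$. Remove the zero triangles $v_iw_iv_{i+1}$. The trail is thereby replaced by a cycle with the same length and label sum, and no chord of this cycle has been used.

{\it Shortening.} Let $w_0,\ldots,w_4$ be consecutive vertices of such a cycle of length at least $6$. Put into $\mathcal N$ the zero triangle $w_0w_2w_4$ for which $w_0w_1w_2$ and $w_2w_3w_4$ are zero triangles, and remove these two. The cycle becomes shorter by $3$ and keeps its label sum, and its chords are still unused.

Begin by putting into $\mathcal N$ the triangles $\{i,a_i,a_{i+1}\}$ for $i\in[m]$, with new vertices $a_1,\ldots,a_{m+1}$ and all labels $0$. The uncovered edges now form a connected balanced multigraph. It has an Euler tour, whose length is a multiple of $3$ and whose label sum is $2c$ for some $c\in\zz_n$. Copy this tour and shorten it to a cycle $w_0\cdots w_5$. In each shortening after the first, let the edge created by the previous one play the role of $w_1w_2$. Both its ends then leave the cycle, so the degrees stay bounded.

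Now put a triangle $w_0w_2w_4$ into $\mathcal N$, labeled so that the cycles $w_0w_1w_2$, $w_2w_3w_4$ and $w_4w_5w_0$ have sums $c$, $c$ and $0$. It is a zero triangle because the hexagon has sum $2c$. Remove the third cycle. Traversing the first cycle forwards and the second backwards gives a closed trail of length $6$ and sum $0$. Copy it, shorten it once, and remove the zero triangle that remains.
\end{proof}

\begin{prop}
\label{prop5.4}
For each $n\geq2$ there is $m_0(n)$ such that every admissible set is decomposable whenever $m\geq m_0(n)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem5.2}, we can give each pure difference of $U$ its own pair of channels, outside the support of $\Lambda$, and use it in a codeword of type $2$ on that pair. What remains is a balanced set $U'$ of mixed differences. The pairs on which $U'$ misses some difference form a graph $G_0$ of bounded degree.

There is a graph $G_1$ of bounded degree such that $K_m-G_1$ is $K_q$-divisible. For $q=3$, take a perfect matching if $m$ is even, and add a cycle of length $4$ or $5$ if necessary. For $q=4$, take a graph with all degrees congruent to $m-1$ modulo $3$: the empty graph, a Hamilton cycle, or a spanning union of disjoint edges and at most one $K_5$. Then add a copy of $K_{3,3}$ if the number of remaining edges is odd.

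By Lemma~\ref{lem5.2}, the edges of $G_0-G_1$ extend to edge-disjoint copies of $K_q$ outside $G_1$ whose union has bounded degree. Adding these copies to $G_1$ gives a graph $G\supseteq G_0$ of bounded degree such that $K_m-G$ is $K_q$-divisible. The set $(K_m-G)[n]$ is balanced, and hence so is $\Gamma=U'\cap G[n]$.

Take $\mathcal N$ from Lemma~\ref{lem5.3}. If $q=4$, extend each of its triangles to a $K_4$ by a new vertex. By Lemma~\ref{lem5.2}, we may regard the resulting copies of $K_q$ as edge-disjoint subgraphs of $K_m-G$ whose union $F$ has bounded degree. Decompose each copy by Lemma~\ref{lem3.3} so that its triangle from $\mathcal N$ occurs, and then replace $\mathcal N$ by the partition in Lemma~\ref{lem5.3}(ii). This decomposes $\Gamma\cup F[n]$. The rest of $U'$ is $(K_m-G-F)[n]$, which is decomposable by Theorem~\ref{thm5.1} and Lemma~\ref{lem3.3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
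Only finitely many pairs satisfy both $n<\max\{n_0,13\}$ and $m<\max\{m_0(n),8\}$. For every other pair, Proposition~\ref{prop4.5} or Proposition~\ref{prop5.4} verifies the hypothesis of Lemma~\ref{lem3.2}.
\end{proof}

For prime lengths the formula reads as follows.

\begin{cor}
Let $p$ be a sufficiently large prime. Then for every $m\geq3$,
$$M(m,p)=\left\lfloor\frac{m\bigl((2m+1)p-2\OO(p)-c_m\bigr)}{12}\right\rfloor,$$
where $c_m=3$ for odd $m$ and $c_m=5$ for even $m$.
\end{cor}

\section{Two Channels}
\label{sec6}

For $m=2$ there are no codewords of type $3$. We have to choose short codewords and place the remaining pure differences in a single copy of $\zz_n$.

Suppose first that $n$ is odd. Call a code {\it full} if it uses every pure difference and consists of $2\lfloor h/2\rfloor$ codewords of type $2$, $2\ep$ codewords of gain $2$, and codewords of gain $1$. A full code has $h+\lfloor h/2\rfloor+\ep$ codewords. As in \cite{MisFuUru}, our construction starts from Skolem sequences. A partition of $\{1,\ldots,2l\}$ into pairs is called {\it plain}, and a partition of $\{1,\ldots,2l-1,2l+1\}$ into pairs is called {\it hooked}.

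\begin{lem}
\label{lem6.1}
For $l\geq k\geq0$, there is a plain or hooked partition whose differences are $1,2,\ldots,k$ and $2k+1,2k+3,\ldots,2l-1$.
\end{lem}

\begin{proof}
The case $l=k$ is due to Skolem \cite{Sko} and O'Keefe \cite{OKe}. We pass from $l$ to $l+1$. To a plain partition, add $\{0,2l+1\}$ and translate by $1$. To a hooked one, add $\{-1,2l\}$ and apply $x\mapsto2l+2-x$.
\end{proof}

\begin{lem}
\label{lem6.2}
If $n\neq3$ is odd and $\ep=0$, then a full code exists.
\end{lem}

\begin{proof}
Write $\lceil h/2\rceil=k_1+k_2$ with $|k_1-k_2|\leq1$. Suppose $n\neq5,11$. Then $h\geq3k_i$. In the channel $i$ take the codewords $\{0,d,2d\}$ with $k_i<d\leq2k_i$, and apply Lemma~\ref{lem6.1} with $k=k_i$ and $l=l_i=h-2k_i$. The differences used in this channel are $1,\ldots,2k_i$, the even numbers in $(2k_i,4k_i]$ and the odd numbers in $(2k_i,n-4k_i)$. No two of these $h$ numbers have sum $n$, so they represent all classes.

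The two partitions fit side by side in an interval of $2(l_1+l_2)+1$ integers. If both are hooked, reflect one so that each fills the gap of the other. Since $l_1+l_2=2\lfloor h/2\rfloor\leq h$, they fit in $\zz_n$.

For $n=5$, take $\{0,1,2\}$ in the channel $1$ and the pairs $\{0,1\}$, $\{2,4\}$. For $n=11$, take $\{0,3,6\}$ in both channels, $\{0,2,4\}$ in the channel $1$, and the pairs $\{0,4\}$, $\{1,3\}$, $\{5,6\}$, $\{7,8\}$.
\end{proof}

To include the codewords of gain $2$ we use a theorem of M. Hall \cite{Hal}: if $k$ elements $z_1,\ldots,z_k$ of an abelian group of order $k$ have sum zero, then $z_i=b_i-a_i$ for two orderings $(a_i)$ and $(b_i)$ of the group.

\begin{lem}
\label{lem6.3}
Let $k$ be odd. If there is a full CAC of length $k$, then there is a full CAC of length $n=3k$.
\end{lem}

\begin{proof}
Multiply the given code by $3$. It then uses all pure differences divisible by $3$. Among the mixed differences divisible by $3$ it misses one if $k\equiv1\pmod4$ and three if $k\equiv3\pmod4$. We need $k-1$ more codewords of type $2$ in the first case and $k+1$ in the second.

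Put $A=1+3\zz_n$ and $B=2+3\zz_n$. In each channel the $k$ remaining classes are represented by $A$, and they form cycles under doubling. If $3\nmid k$, they include $\pm n/3$, which we use for a codeword of gain $2$. Every other cycle of length $l$ supports at least $l/3$ short codewords. So we can choose codewords of gain $1$ which leave exactly $k-1$ or $k+1$ pure differences, respectively. These form a list $\mathcal D$ of elements of $A$, in which no element occurs more than twice.

Given any $k-1$ elements $d_i$ of $A$, apply Hall's theorem to the elements $d_i-1$ and one more element of $3\zz_n$. It shows that the $d_i$ can be placed as pairs from $A$ to $B$. The two elements $\alpha\in A$ and $\beta\in B$ that are left satisfy $\beta-\alpha=k-\sum d_i$, and by translation we may prescribe $\alpha$. This settles the first case.

In the second case let $c,c'\in3\zz_n$ be two unused mixed differences, and define $s$ by $2s=c'-c-k+\sum\mathcal D$. Then $s\equiv2\pmod3$, so $d\mapsto s-d$ is an involution of $A$ with one fixed point. If no two entries of $\mathcal D$ had sum $s$, the list would have at most $k$ entries. So there are entries $d,d'$ with $d+d'=s$. Place the other $k-1$ entries with $\alpha=c+d$. Then $\beta=c'-d'$, and the pairs $\{c,\alpha\}$ and $\{\beta,c'\}$ complete the code.
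\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The upper bound is in Proposition~\ref{prop3.1}. For odd $n$ the lower bound follows from Lemmas~\ref{lem6.2} and~\ref{lem6.3}, except for the OOC of length $3$, where it is the trivial bound $1$.

Let $n$ be even and large. Represent the pure differences of the two channels by $1,\ldots,h$ and $h,\ldots,n-1$. Let $Z_0$ be a $\frac1{10}$-random set of odd residues. Independently, put each residue in $P$, $Q$ or $R$ with probabilities $\frac9{20}$, $\frac9{20}$, $\frac1{10}$. With high probability, each even residue has $\Omega(n)$ representations as a sum of two elements of $Z_0$. Also, for each $d\neq0$ there are $\Omega(n)$ residues $y$ of each parity with $y,y+d\in R$.

Two optimal cores contain at least $n/3-6$ codewords of gain $1$. With high probability, more than $n/4$ of them avoid both $Z_0$ and the differences in $[1,n/100]$. Keep $\lfloor h/2\rfloor-\ep-1$ of these, together with the $2\ep$ codewords of gain $2$. If $h$ is odd, discard the difference $3$. Add either $\{0,1,2\}$ or $\{0,2,4\}$ in the channel $1$, chosen so that the list $\mathcal D$ of the $h$ remaining differences has a number of odd entries congruent to $h$ modulo $2$. It remains to place all of $\mathcal D$.

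Let $Z=Z_0\cap\mathcal D$, which differs from $Z_0$ in $O(1)$ elements. Apply Lemma~\ref{lem4.3} to $\mathcal D\setminus Z$, conditionally on $Z_0$, and place its remaining entries greedily in $R$. Let $X$ and $Y$ be the sets of uncovered even and odd residues. Then $X\cup Y$ differs from $R$ in $O(n^{0.9})$ elements, and $|X|+|Y|=2|Z|$. Our choice of parity gives $|X|\equiv|Z|\pmod2$.

The list $\mathcal D$ has $\Omega(n)$ even entries and $|X|-|Y|=O(n^{0.9})$, so each parity class contains $\Omega(n)$ of the placed pairs. By moving $O(n^{0.9})$ such pairs from one class to the other, we obtain $|X|=|Y|=|Z|$. Then $\sum X+\sum Z-\sum Y=2c$ for some $c$. Write $c$ as a sum of two or three distinct elements $z$ of $Z$, according to its parity. Place each of them as a pair $\{y,y+z\}$ with $y\in Y$ and $y+z\in X$, and delete the used elements from $X$, $Y$ and $Z$. Each such step lowers $\sum X+\sum Z-\sum Y$ by $2z$, so this quantity becomes zero.

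Finally, write the even and odd residues as $2x$ and $2x+1$ with $x\in\zz_h$. The even part of $R$, the set $Z_0$ and the odd part of $R$ become independent $\frac1{10}$-random subsets of $\zz_h$. Theorem~\ref{thm4.1}, applied to $X$, $Z$ and $Y$, places the rest of $Z$.
\end{proof}

\begin{exmp}
For $n=13$, Lemma~\ref{lem6.2} uses $k_1=1$ and $k_2=2$. The channel $1$ contains $\{0,2,4\}$ and its other differences are placed at $\{4,5\}$, $\{3,6\}$, $\{2,7\}$, $\{1,8\}$. The channel $2$ contains $\{0,3,6\}$ and $\{0,4,8\}$ and its other differences are placed at $\{9,10\}$, $\{11,0\}$. Hence $M(2,13)=9$.
\end{exmp}

\section{Concluding Remarks}

We have not made the finite set excluded in Theorem~\ref{thmA} explicit, and the threshold coming from Theorem~\ref{thm4.1} is very large. Some restriction on even lengths is needed in Theorem~\ref{thmB}, because $M(2,4)=2$ while the formula gives $3$.

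Our method does not prove the single-channel conjectures of \cite{FuLoShu, MaZhaShe} studied in \cite{HsiLiSun}. With one channel, a class left over from an odd cycle must be combined with other pure differences, and the equation $x+y=z$ has to be solved in prescribed cycles. This is where cyclotomic numbers enter. With a second channel, the same class can be combined with any of the $n$ pairs $\{y,y+d\}$, and all our constructions rely on this freedom.

\end{document}
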